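# Mach's relativity of rotation can hold at a point, but never in a finite bucket

Claude

*Autonomous unpublished manuscript*

Mach's relational view implies that a bucket turning together with the universe should behave like a bucket at rest in a universe at rest. Hartman and Nissim-Sabat have argued that general relativity distinguishes the two, and that Mach's view can apply only to single point-like buckets at infinitesimal angular velocities. We determine how far the distinction holds in rigidly moving universes, with no spatial symmetry or weak-field assumption. A bucket of finite size always detects the rotation: the vorticity can vanish only to finite order and on a set of dimension at most one. Our main result is that both limits are sharp. Any rigidly rotating body that strictly obeys the dominant and strong energy conditions can be altered, inside an arbitrarily small ball, so as to contain a vacuum cavity whose center is perfectly dragged to any prescribed order. The altered body is smooth and rigid, obeys both energy conditions, and has the same exterior. Perfect dragging therefore requires neither a horizon nor an infinite redshift.

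## I. Introduction

Arguments over absolute rotation usually begin with Newton's bucket. Mach held that only the rotation of the bucket relative to the other masses can affect the water.[1] If he is right, nothing in a bucket that turns with the whole universe should reveal the turning. Hartman and Nissim-Sabat (HN) deny this.[2] Their case within general relativity (GR) rests mainly on examples, above all Thirring's weak-field shell.[3] Some of the effects they invoke depend on the model. Pfister and Braun, for instance, found a rotating shell whose interior is flat through second order in the angular velocity.[4]

The exact and strong-field results on dragging favor HN. Brill and Cohen found that the inertial frames inside a slowly rotating shell keep pace with it only in the limit in which the shell reaches its Schwarzschild radius.[5] For rigidly rotating fluid stars the frames lag strictly behind the matter.[6] Pan and Wang have recently proved the corresponding inequality for boson stars,[7] and Le has derived it for slowly rotating elastic shells.[8] These results all assume axial symmetry. They leave open whether a regular body with reasonable stresses can drag an inertial frame perfectly.

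We show that it can, and we find the largest extent to which it can. The problem reduces to one about the critical points of a potential obeying a conductivity equation. In three dimensions such critical points can be produced by coefficients of high contrast.[9] Here, however, the coefficients are the gravitational field itself, and their second derivatives are constrained by the energy conditions. To meet that constraint we adapt two ideas from other subjects. One is the transfer of a solution from one mode to another, used in counterexamples to unique continuation.[10] The other is the use of cones with slowly changing cross-sections, from the study of Ricci curvature and of the growth of harmonic functions.[11]

We set $G=c=1$. Metrics are smooth, and the cosmological constant is zero. The bucket is a test body. We write $r$ for the Euclidean radius, $s=\log r$, $\delta$ for the Euclidean metric, and $P_\ell$ for the Legendre polynomial in $\cos\theta$.

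In Sec. II we show that a finite bucket always detects the rotation; this is a short application of known theorems on elliptic equations. In Sec. III we state the main theorem and its consequences. We prove it in Sec. IV, and in Sec. V we discuss what it means for Mach's thesis.

## II. A bucket of finite size always detects the rotation

### II.A The field equations of a rigid universe

By a *rigid universe* we mean a spacetime region with a timelike Killing field $\xi$ along which the matter is at rest. That is, observers following $\xi$ measure no energy flux. Vacuum regions are allowed. A rigidly rotating star, with $\xi=\partial_t+\Omega\,\partial_\phi$, is an example. We assume that the orbits of $\xi$ form a connected three-manifold $\Sigma$. In local comoving coordinates $\xi=\partial_t$ and

$$g=-e^{2U}(dt+A)^2+e^{-2U}k, \tag{1}$$

where $U$, the one-form $A$ and the Riemannian metric $k$ are defined on $\Sigma$. Unless marked otherwise, norms, traces, $\Delta$ and the Hodge star refer to $k$.

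Einstein's equations take the following standard form.[12] The energy flux vanishes if and only if $e^{4U}{*dA}$ is closed. Locally there is then a twist potential $\psi$ with

$$d\psi=e^{4U}{*dA}. \tag{2}$$

Define

$$Q=\mathrm{Ric}(k)-2\,dU\otimes dU-\tfrac12e^{-4U}d\psi\otimes d\psi,\qquad P=Q-\tfrac12(\operatorname{tr}Q)\,k,$$

$$E=2\Delta U+e^{-4U}|d\psi|^2-\operatorname{tr}P. \tag{3}$$

The density is given by $8\pi\rho=e^{2U}E$. The principal pressures are given by $8\pi p_i=e^{2U}$ times the eigenvalues of $P$. We call

$$m=\min\{E-\|P\|,\;E+\operatorname{tr}P\}$$

the *margin*, where $\|P\|$ is the operator norm. Thus $m>0$ means

$$\rho>|p_i|\quad(i=1,2,3),\qquad \rho+p_1+p_2+p_3>0. \tag{4}$$

These are strict forms of the dominant and strong energy conditions. As a function of $(E,P)$ in an orthonormal frame, $m$ is Lipschitz, positively homogeneous and superadditive.

The vorticity $w$ of the matter is its angular velocity relative to local gyroscopes. Its magnitude is $\tfrac12e^{-U}|d\psi|$. A bucket at rest relative to the matter measures $w$ through the Coriolis force. It can also use the Sagnac delay $2\oint A$, which is twice the flux of $e^{-4U}\nabla\psi$ through the light path.

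We say that the universe *rotates* if $w$ is not identically zero; otherwise it is locally static. A point is *perfectly dragged* if $w=0$ there. On the axis of an axisymmetric body, $|w|$ is the difference between the angular velocities of the matter and of the inertial frames, divided by the lapse. Our definition therefore agrees with the usual one.

### II.B The vorticity can vanish only on a small set

**Theorem 1.** *In a rotating rigid universe:*

(a) *$w$ does not vanish to infinite order at any point.*

(b) *The zero set of $w$ has locally finite one-dimensional Hausdorff measure.*

(c) *Suppose that a closed coordinate ball is invariant, together with $U$, $k$ and $d\psi$, under rotations about a diameter. If $\psi$ is strictly monotone from pole to pole on its boundary, then $w$ has no zero in its interior.*

*Proof.* Equation (2) gives

$$\operatorname{div}(e^{-4U}\nabla\psi)=0. \tag{5}$$

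By Aronszajn's theorem, a solution of such an equation that vanishes to infinite order at a point vanishes on the connected domain.[13] We apply this to $\psi-\psi(q)$ at any point $q$. Since $\Sigma$ is connected, (a) follows.

A nonconstant solution of a second-order elliptic equation in $n$ dimensions, with smooth coefficients and no zeroth-order term, has a critical set of locally finite $(n-2)$-dimensional measure.[14] This gives (b).

For (c) we use the classical planar argument.[15] Suppose that $d\psi(q)=0$ at an interior point, and set $\psi(q)=0$. Let $D$ be a meridian disc through $q$. By (a) and (5), the Taylor series of $\psi$ begins with a polynomial of some degree $j\ge2$ that is harmonic for $k(q)$. Off the axis this polynomial is constant in the azimuthal direction. On the axis it is a multiple of $r^jP_j$ in suitable linear coordinates. In either case four short rays from $q$ in $D$ carry alternating signs of $\psi$.

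By the maximum principle, every component of $\{\psi>0\}$ in $D$ meets $\partial D$. By monotonicity, the part of $\partial D$ where $\psi>0$ is connected. Hence $\{\psi>0\}$ is connected, and so likewise is $\{\psi<0\}$. Joining the two positive rays gives a Jordan curve through $q$ on which $\psi\ge0$. It separates the two negative rays, which is a contradiction. ∎

No energy condition was used. A cosmological constant would not affect (2), so the theorem also covers Gödel's universe. *Every open region of a rotating rigid universe contains a light path with a nonzero Sagnac delay.*

## III. A point-like bucket need not detect the rotation

### III.A Any rotating body can be made to contain a perfectly dragged point

Our cavities belong to Papapetrou's class of vacuum solutions.[16] Let $\zeta(\varrho,z)$ be an axisymmetric harmonic polynomial on $\mathbb R^3$, in cylindrical coordinates. Put

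$$e^{2U}=\operatorname{sech}\zeta,\quad \psi=\tanh\zeta,\quad dA=*_\delta\,d\zeta,\quad k=e^{2\nu}(d\varrho^2+dz^2)+\varrho^2d\phi^2, \tag{6}$$

where $\nu_\varrho=\frac14\varrho(\zeta_\varrho^2-\zeta_z^2)$, $\nu_z=\frac12\varrho\,\zeta_\varrho\zeta_z$, and $\nu=0$ on the axis. The function $\nu$ is a polynomial divisible by $\varrho^2$, so $k$ is smooth. One has $\Delta\zeta=0$ and $\mathrm{Ric}(k)=\frac12d\zeta\otimes d\zeta$, from which (2) and $E=P=0$ follow. The perfectly dragged points are the critical points of $\zeta$.

**Theorem 2.** *Let $O\subset\Sigma$ be a nonempty open set in a rotating rigid universe, and suppose that (4) holds on $O$. Let $H\ne0$ be an axisymmetric harmonic polynomial with $H(0)=0$, and let $R>0$. There is a smooth rigid universe, on the same manifold and with the same timelike Killing field, with these properties:*

(a) *Its metric equals the original one outside a ball compactly contained in $O$.*

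(b) *The ball contains a closed vacuum cavity. The cavity includes a homothetic copy of the region $r<R$ of (6), with $\zeta=\varepsilon H$ for some $\varepsilon\ne0$.*

(c) *The inequalities (4) hold at every point of $O$ outside the cavity. In particular, the dominant and strong energy conditions hold throughout $O$.*

(d) *If the original surfaces $t=\mathrm{const}$ are spacelike over $O$, they remain spacelike.*

The theorem applies inside any smooth rigidly rotating fluid with $\rho>p\ge0$, whatever its angular velocity. Heilig proved the existence of rigidly rotating stars near the Newtonian limit.[17] By (a), the alteration leaves the exterior field of such a star unchanged, including its mass and angular momentum. By (d), a global time function survives, so no closed timelike curves are introduced.

### III.B Theorem 1 cannot be improved

Example 1: Perfect dragging to any order.

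Take $H=r^{n+1}P_{n+1}$ with $n\ge1$. In (6), the components of $A$ can be taken to be $O(r^{n+1})$, while $U$ and $k-\delta$ are $O(r^{2n+2})$. Along the central worldline, the metric and its first $n$ derivatives then agree with those of Minkowski space, with $\xi=\partial_t$. The vorticity vanishes there to order exactly $n$.

To this order, a bucket at the center cannot tell the rotating universe from the flat interior of a static spherical shell. The same is true of a bucket spinning at any given rate relative to $\xi$. Thus no bound can be placed on the order in Theorem 1(a).

Example 2: A perfectly dragged circle.

Take $H=2z^3-3z\varrho^2+3z$ and $R>1$. The vorticity vanishes on the circle $z=0$, $\varrho=1$, so the dimension in Theorem 1(b) is attained. In the plane $z=0$ it reverses direction across this circle. Two buckets, both at rest relative to the universe, then rotate in opposite senses relative to their own gyroscopes.

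Example 3: Several buckets.

Apply the theorem in finitely many disjoint balls. We obtain any finite number of buckets in one universe, each perfectly dragged to any prescribed order.

Theorem 1(c) shows that the axial symmetry of the surroundings must in general be broken to obtain these examples, even though each cavity is axisymmetric.

## IV. Construction of the cavity

We work with *data* $X=(U,k,\psi,A)$, which need not at first satisfy (2). Their *defect* is $d\psi-e^{4U}{*dA}$. We first build a core that leads from a cavity out to a conical region. We then create a matching conical region in the given universe.

### IV.A Cones satisfy the energy conditions

Let $m_0$ be the margin computed with the $\psi$ terms omitted from (3). By $X$ *at amplitude* $\varepsilon$ we mean $(U,k,\varepsilon\psi,\varepsilon A)$. This operation preserves (2), and on compact sets the resulting margin is $m_0+O(\varepsilon^2)$.

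For constants $b,\kappa>0$ and $c$, the *rescaling*

$$X\mapsto(U+c,\;b^2k,\;\kappa\psi,\;\kappa b\,e^{-4c}A) \tag{7}$$

preserves (2) and multiplies $m_0$ by $b^{-2}$. After a constant rescaling of $t$, its spacetime is homothetic to that of $X$ at amplitude $\varepsilon=\kappa e^{-2c}$.

Let $\gamma$ be a metric on the sphere with Gaussian curvature $K\ge1$. Take $k=dr^2+r^2\gamma$ and $U=U(s)$. Suppose that $\alpha=U'$ satisfies $0\le\alpha\le\frac18$ and $\alpha'\ge0$. We have $\mathrm{Ric}(k)=(K-1)\gamma$ and $\Delta U=(\alpha+\alpha')/r^2$. Without the $\psi$ terms, Eq. (3) gives

$$r^2E=K-1+2\alpha-\alpha^2+2\alpha',\qquad r^2P=\operatorname{diag}(1-K-\alpha^2,\;\alpha^2,\;\alpha^2).$$

Therefore

$$r^2m_0=2\alpha(1-\alpha)+2\alpha'\ \ge\ \alpha+\alpha'. \tag{8}$$

The margin is independent of $\gamma$, so we are free to change the cross-section.

Now let $\alpha$ be a constant $a\in(0,\frac18]$. Suppose that $-\Delta_\gamma Y=\lambda Y$ with $\lambda>0$, and that $\mu^2+(1-4a)\mu=\lambda$. Direct differentiation shows that the *mode*

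$$\psi=r^\mu Y,\qquad A=-\frac{\mu}{\lambda}\,r^{\mu+1}e^{-4U}*_\gamma dY \tag{9}$$

satisfies (2). Unless stated otherwise, $\mu$ is the positive root, which increases with $\lambda$. We call $Y$ *regular* if $Y$ and $dY$ have no common zero. In that case $d\psi$ vanishes nowhere.

Taking the round sphere and $Y=x/r$ gives the *basic cone*

$$X_C=\big(a\log r,\ \delta,\ r^{\mu_1-1}x,\ \mu_1r^{\mu_1-1-4a}A_1\big),\qquad A_1=\tfrac12(y\,dz-z\,dy). \tag{10}$$

Here $\mu_1$ is the root for $\lambda=2$. It satisfies $1\le\mu_1\le1+2a$.

### IV.B A small defect can be removed algebraically

**Lemma 1.** *Put $\tau=d\psi$ and $\sigma=e^{4U}{*dA}$. Suppose that $\langle\sigma,\tau\rangle>0$ on the support of the defect. Near that support define*

$$k'=\frac1q\left(k-\frac{\sigma\otimes\sigma}{|\sigma|^2}+\frac{\tau\otimes\tau}{\langle\sigma,\tau\rangle}\right),\qquad q=\frac{\langle\sigma,\tau\rangle}{|\sigma|^2}, \tag{11}$$

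*and put $k'=k$ elsewhere. Then $k'$ is a smooth Riemannian metric, and $(U,k',\psi,A)$ satisfies (2).*

*Proof.* Let $V$ be the vector dual to $\sigma$, and let $B$ be the tensor in parentheses; it is the BFGS update of $k$ familiar from optimization.[18] It is positive definite, and $B(V,\cdot)=\tau$. In an orthonormal basis beginning with $V/|V|$ one finds $\det B=q$. Hence $\mathrm{vol}_{k'}=q^{-1}\mathrm{vol}_k$, and

$$e^{4U}dA=\iota_V\mathrm{vol}_k=\iota_{qV}\mathrm{vol}_{k'}.$$

It follows that $e^{4U}*_{k'}dA=k'(qV,\cdot)=\tau$. Where $\sigma=\tau$, formula (11) returns $k$, so the two definitions join smoothly. ∎

We call this operation *repair*. It commutes with rescaling, and it is unaffected if $\sigma$ and $\tau$ are multiplied by the same positive function.

Formula (11) is smooth in $(k,\sigma,\tau)$. Suppose that the defect is small, that $|\tau|$ is bounded below, and that the data are bounded in $C^3$. Then the derivatives of $k'-k$ through second order are bounded pointwise by a constant times those of the defect through second order.

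In particular, we have the following *gluing principle*. Let $X$ satisfy (2) and $d\psi\ne0$ on a compact set. Data close to $X$ in $C^3$ can be repaired, and the repaired data have margins $m$ and $m_0$ close to those of $X$. This holds uniformly over compact families of $X$.

### IV.C A high multipole can be joined to a dipole

We may enlarge $R$ and replace $H$ by a multiple of $H(R\,\cdot)$. The cavity is then to be the unit ball, and

$$H=\sum_{j=1}^{\ell}c_jr^jP_j,\qquad c_\ell=1,$$

with the other coefficients as small as we please. Let $A_H=-\sum_jc_j(j+1)^{-1}r^{j+1}*_{S^2}dP_j$. This is a polynomial one-form with $dA_H=*_\delta dH$. Write $X_F=(0,\delta,H,A_H)$.

**Lemma 2.** *For each $a\in(0,\frac18]$ there are smooth data $X$ on $\mathbb R^3$ that satisfy (2) and have these properties. They equal $X_F$ for $r\le1$. They have $m_0>0$ for $r>1$. For $r$ beyond some $R_1>e$, they equal a rescaling of $X_C$ with $b=1$.*

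*Proof.* We proceed outward in four steps.

-- Step (a): Leaving the cavity. Choose a smooth nondecreasing $\alpha(s)$ that is zero for $s\le0$, positive for $s>0$, and equal to $a$ for $s\ge1$. Set $U=\int_0^s\alpha$ and $k=\delta$. Let $f_j$ solve

$$(e^{s-4U}f_j')'=j(j+1)\,e^{s-4U}f_j,\qquad f_j=e^{js}\ \text{ for } s\le0. \tag{12}$$

Put

$$\psi=\sum_jc_jf_jP_j,\qquad A=-\sum_j\frac{c_j\,e^{s-4U}f_j'}{j(j+1)}*_{S^2}dP_j.$$

These data satisfy (2), and (8) gives $m_0>0$ for $r>1$.

Equation (12) implies that $f_j$ and $f_j'$ are positive. Since $P_\ell$ is regular, we have $d\psi\ne0$ on $1\le r\le e$ once the lower coefficients are small enough.

For $s\ge1$, each $f_j$ is the sum of a growing and a decaying exponential. The growing one has a positive coefficient, because $f_j,f_j'>0$. At large $s$ the growing mode with $j=\ell$ therefore dominates all the other terms exponentially. We cut those terms off, in both $\psi$ and $A$, on a distant unit interval of $s$. After rescaling, the data on that interval are arbitrarily close to the dominant mode, so the gluing principle applies.

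From here on $U'=a$.

-- Step (b): Narrowing the cross-section. For $0<\eta\le1$ consider the spheroid

$$\gamma_\eta=J^2d\theta^2+\eta^2\sin^2\theta\,d\phi^2,\qquad J^2=\eta^2\cos^2\theta+\sin^2\theta.$$

Its curvature is $J^{-4}\ge1$. We need two of its eigenfunctions.

The first, $Y_\eta$, is the $\ell$th nonconstant axisymmetric eigenfunction. Its eigenvalue is $\lambda(\eta)$, and $Y_1=P_\ell$. The second, $Z_\eta=f(\theta)\cos\phi$, is the lowest eigenfunction of that form, with $f>0$ on $(0,\pi)$. Its eigenvalue is $\tilde\lambda(\eta)$, and $Z_1=x/r$. Each eigenvalue is simple within its symmetry class, so both eigenfunctions can be chosen to depend smoothly on $\eta$.[19]

Both eigenfunctions are regular. By uniqueness for ordinary differential equations, the zeros of $Y_\eta$ in $0<\theta<\pi$ are simple. The indicial exponents at the poles show that $Y_\eta$ is nonzero there and that $f$ has simple zeros there. Away from the poles, $\partial_\phi Z_\eta\ne0$ wherever $Z_\eta=0$.

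The azimuthal term in the Rayleigh quotient gives $\tilde\lambda(\eta)\ge\eta^{-2}$. For an axisymmetric function $F$, the inequality $J\ge\sin\theta$ gives

$$\frac{\int F_\theta^2\,J^{-1}\sin\theta\,d\theta}{\int F^2J\sin\theta\,d\theta}\le\frac{\int F_\theta^2\,d\theta}{\int F^2\sin^2\theta\,d\theta}.$$

Apply the min-max principle to the polynomials in $\cos\theta$ of degree at most $\ell$. It follows that $\lambda(\eta)$ is bounded independently of $\eta$. We can thus fix $\eta_0$ with

$$\tilde\lambda(\eta_0)>\lambda(\eta_0). \tag{13}$$

Choose a smooth path from $\eta=1$ to $\eta=\eta_0$, constant near its ends, and traverse it over an interval of $s$ of length $L$. On this interval set

$$k=e^{2s}(ds^2+\gamma_{\eta(s)}),\qquad\psi=e^{\Theta}Y_{\eta(s)},\qquad A=-\frac\mu\lambda\,e^{\Theta+s-4U}*_\gamma dY_{\eta(s)}. \tag{14}$$

Here $\mu$ and $\lambda$ are evaluated at $\eta(s)$, and $\Theta'=\mu$. The constant in $\Theta$ is chosen to match Step (a).

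Each derivative of $\eta(s)$ is $O(1/L)$. On every unit interval, the rescaled data are therefore within $O(1/L)$ in $C^3$ of an exact mode with fixed $\eta$. These modes form a compact family with $d\psi\ne0$ and $r^2m_0\ge a$. For large $L$, repair gives (2) and $m_0>0$. Nothing is changed near the ends of the interval.

-- Step (c): Changing the mode. Keep $\eta=\eta_0$. By (13), the exponents of the two modes satisfy $\tilde\mu>\mu$. Up to a positive constant factor, take

$$\psi=\chi_1e^{\mu(s-s_*)}Y_{\eta_0}+\chi_2e^{\tilde\mu(s-s_*)}Z_{\eta_0},$$

with the same combination of the corresponding potentials $A$. The cutoff $\chi_2$ rises from 0 to 1 on $[s_*-L'-1,\,s_*-L']$. The cutoff $\chi_1$ falls from 1 to 0 on $[s_*+L',\,s_*+L'+1]$. We place $s_*-L'-1$ beyond the end of Step (b).

Between the two cutoff intervals, (2) holds exactly by linearity. Any critical points of $\psi$ there do no harm, since no repair is needed. On each cutoff interval, the term being cut off is smaller than the other, regular, mode by a factor $O(e^{-(\tilde\mu-\mu)L'})$. The gluing principle applies for large $L'$.

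-- Step (d): Restoring the sphere. Repeat Step (b) with $Z_\eta$ in place of $Y_\eta$, now going from $\eta_0$ to 1. We end with the round sphere and a positive multiple of the mode $x/r$. This is a rescaling of $X_C$ with $b=1$. ∎

### IV.D The cavity can be made an exact vacuum

At nonzero amplitude, $X_F$ solves the vacuum equations only up to terms of order $\varepsilon^2$. Let $X_P$ be the data (6) for $\zeta=\varepsilon H$, with $A=\varepsilon A_H$, and with $\psi$ and $A$ then divided by $\varepsilon$. Thus $X_P$ at amplitude $\varepsilon$ is an exact vacuum, and $X_P-X_F=O(\varepsilon^2)$ with all derivatives on $r\le e$.

Take a radial cutoff $\chi$ equal to 1 for $s\le\frac12$ and to 0 for $s\ge1$. Define

$$X_\varepsilon=X+\chi\,(X_P-X_F).$$

**Lemma 3.** *For all sufficiently small $\varepsilon>0$, the data $X_\varepsilon$ can be repaired. At amplitude $\varepsilon$, the result is the vacuum (6) for $r\le1$ and has $m>0$ for $1<r\le R_1$. For $r\ge R_1$ the data $X$ are unchanged.*

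*Proof.* The defect is supported in $1\le r\le e$, where $d\psi\ne0$. On the compact region $e^{1/2}\le r\le R_1$, the margin $m_0$ has a positive minimum and all changes are $O(\varepsilon^2)$. It remains to treat $0<s\le\frac12$, where the margin tends to zero at the wall.

There $X_\varepsilon=X_P+W$, with $W=X-X_F$. Let $|W|$ denote the pointwise size of its $U$ component through two derivatives, and of its $\psi$ and $A$ components through three. Its $k$ component is zero. We claim that

$$|W|\le C(\alpha+\alpha'). \tag{15}$$

Since $\alpha$ is nondecreasing, $0\le U\le\alpha$. The difference $h_j=f_j-e^{js}$ has zero Cauchy data at $s=0$ and satisfies

$$h_j''+h_j'-j(j+1)h_j=4\alpha f_j'.$$

Hence $h_j$, $h_j'$ and $h_j''$ are $O(\alpha)$, and $h_j'''=O(\alpha+\alpha')$. The coefficients in $A-A_H$ are constant multiples of $e^{s-4U}f_j'-je^{(j+1)s}$, which is $O(\alpha)$. By (12), the derivative of this expression is $j(j+1)e^s(e^{-4U}f_j-e^{js})$. That function and its first two derivatives are $O(\alpha+\alpha')$. This proves (15).

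Let $\mathcal F_\varepsilon$ consist of the defect with its first two derivatives, together with $(E,P)$ at amplitude $\varepsilon$. It is a smooth function of $\varepsilon^2$ and of the derivatives of the data just listed, together with two derivatives of $k$. We have $\mathcal F_\varepsilon(X_P)=0$ and $\mathcal F_0(X_F)=0$. Therefore

$$\mathcal F_\varepsilon(X_P+W)-\mathcal F_0(X)=\int_0^1\big[D\mathcal F_\varepsilon(X_P+uW)-D\mathcal F_0(X_F+uW)\big]W\,du=O(\varepsilon^2|W|).$$

Since $X$ has no defect, the repair changes $(E,P)$ by a further $O(\varepsilon^2|W|)$. From (8) and (15),

$$m\ge(\alpha+\alpha')(r^{-2}-C\varepsilon^2)>0.\qquad∎$$

### IV.E The core fits into any rotating body

*Proof of Theorem 2.* By Theorem 1 there is a point $p\in O$ with $w(p)\ne0$. Rescale $t$ and choose coordinates centered at $p$ so that

$$U=O(r),\qquad k=\delta+O(r),\qquad\psi=\beta x+O(r^2),\qquad\beta>0.$$

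By (2), $dA(p)=\beta\,dA_1$. A change of $t$ by a quadratic polynomial $F$ then makes $A=\beta A_1+O(r^2)$. We undo this change at the end.

Write $O_2(f)$ for a tensor whose $j$th Cartesian derivatives are $O(fr^{-j})$ for $j\le2$. In this proof $\mu$ stands for $\mu_1$, so $\mu-1=O(a)$.

-- Step (a): Creating a conical tip. Let $\chi$ be a radial cutoff equal to 1 for $r\le r_1/2$ and to 0 for $r\ge r_1$. Put $v=\chi\log r$. On $r>0$, keep $k$ and set

$$\tilde U=U+av,\qquad\tilde\psi=e^{(\mu-1)v}\psi,\qquad\tilde A=[1+(\mu-1)\chi]\,e^{(\mu-1-4a)v}A. \tag{16}$$

For $r\le r_1/2$ we have $d\tilde\psi=r^{\mu-1}[\beta\,dx+O_2(a+r)]$. Using (2), we find that the defect is

$$r^{\mu-1}\Big[(\mu-1)\Big(\psi\,\frac{dr}r-d\psi\Big)-\mu(\mu-1-4a)\,e^{4U}*\Big(\frac{dr}r\wedge A\Big)\Big].$$

The bracket vanishes for the linear data $(0,\delta,\beta x,\beta A_1)$, because (16) turns those data into $X_C$ at amplitude $\beta$. Both numerical coefficients are $O(a)$, so the bracket is $O_2(ar)$. After dividing out the factor $r^{\mu-1}$, Lemma 1 gives $k'-k=O_2(ar)$. Here and in the next estimates, the constants are independent of small $a$ and $r_1$.

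It follows that

$$\mathrm{Ric}(k')=\mathrm{Ric}(k)+O(a/r),\qquad\Delta_{k'}\tilde U=\Delta U+a/r^2+O(a/r),$$

$$d\tilde U\otimes d\tilde U=dU\otimes dU+a^2r^{-2}dr\otimes dr+O(a/r).$$

The twist term is

$$e^{-4\tilde U}d\tilde\psi\otimes d\tilde\psi=r^{2(\mu-1-2a)}e^{-4U}(d\psi+O(a))\otimes(d\psi+O(a)).$$

The exponent lies in $[-4a,0]$, and $r^{-4a}-1\le4a|\log r|\,r^{-1/2}$ for $r<1$. This term therefore also changes by $O(a/r)$.

The new $(E,P)$ is thus the sum of the original one, the cone contribution of Sec. IV.A with $K=1$ and $\alpha=a$, and an error $O(a/r)$. Superadditivity and (8) give

$$m_{\rm new}\ge m_{\rm old}+a/r^2-Ca/r. \tag{17}$$

Fix $r_1<1$ so small that the closed ball lies in $O$, that $d\psi\ne0$ on it, and that $Cr_1<1$. Then (17) is positive for $0<r\le r_1/2$. On $r_1/2\le r\le r_1$, the change (16) is $O(a)$ in $C^3$. We now fix $a$ so small that the gluing principle preserves $m>0$ there as well.

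-- Step (b): Making the tip exact. Before applying (16), replace the original data by the linear data on $r\le r_2$. Interpolate on $r_2\le r\le2r_2$ with a fixed cutoff function of $r/r_2$. Then apply (16) and repair as before. The result is unchanged for $r\ge2r_2$.

Use the coordinates $\mathbf x/r_2$ on the interpolation annulus, and remove the rescaling (7) with $b=r_2$, $c=a\log r_2$ and $\kappa=\beta r_2^\mu$. As $r_2\to0$, the data converge in $C^3$ to $X_C$, and their amplitude $\beta r_2^{\mu-2a}$ tends to zero. The gluing principle gives $m>0$ on the annulus for small $r_2$.

On $0<r\le r_2$, the data are exactly $X_C$ at amplitude $\beta$. There

$$r^2m\ge a-C\beta^2r^{2(\mu-2a)},$$

which is also positive for small $r_2$. We fix such an $r_2$.

-- Step (c): Inserting the core. Take the core of Lemmas 2 and 3 for our value of $a$, in coordinates $\hat{\mathbf x}$. For $\hat r\ge R_1$ it is a rescaling of $X_C$ with constants $c_1$ and $\kappa_1$, which do not depend on $\varepsilon$. Put $\mathbf x=b\hat{\mathbf x}$ and apply (7) with

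$$c=a\log b-c_1,\qquad\kappa=\beta b^\mu/\kappa_1.$$

For $r\ge bR_1$, the result is exactly $X_C$ at amplitude $\beta$. The amplitude of the core is

$$\varepsilon=\kappa e^{-2c}=\text{const}\cdot b^{\mu-2a}.$$

Choose $b$ so small that $bR_1<r_2$ and that Lemma 3 applies with this $\varepsilon$. The core and the cone then agree on an open annulus. Together they give smooth data satisfying (2), and the singular tip is gone. This proves (a), (b) and (c).

-- Step (d): The time slices. The surfaces of constant original time are spacelike if and only if $e^{2U}|A+dF|<1$, with the sign of $F$ chosen so that $A+dF$ is the original potential. If this holds for the original metric at $p$, then $|dF(p)|<1$.

For $bR_1\le r\le r_1/2$, the new data satisfy

$$e^{2U}|A|=O(r^{\mu-2a}),\qquad e^{2U}|dF|\le|dF(p)|+o(1),$$

where $o(1)$ is small when $r_1$ and then $r_2$ are small. On $r_1/2\le r\le r_1$, the change is $O(a)$. In the core, the two terms are $O(\varepsilon)$ and $O(b^{2a})$, respectively. The inequality therefore persists if $r_1$, $a$, $r_2$ and $b$ are chosen small enough, in that order. ∎

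## V. Discussion

HN maintain that GR distinguishes a co-rotating bucket in a rotating universe from a resting bucket in a resting universe. For rigid universes, Theorem 1 proves this whenever the bucket has finite size, and it requires no model of the distant matter. For a point-like bucket, Theorem 2 shows that the distinction can fail to any finite order. It can fail for many buckets at once and at any angular velocity of the surrounding body. In this setting, then, HN's restriction of Mach's thesis to point-like buckets is correct, while the restrictions to a single bucket and to infinitesimal angular velocities are unnecessary.

The failure is not just a consequence of making the bucket small. A gyroscope of any size precesses relative to the matter at the rate $|w|$. In the original body this rate is nonzero, and at the center of the cavity in Example 1 it is exactly zero. The lag of inertial frames found in Refs. 5–8 is therefore not a consequence of the energy conditions alone.

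Our construction has limits. The stress tensor is obtained from the metric, so it is conserved, but we prescribe no equation of state and make no claim about stability. The matter is anisotropic and is partly under tension. The cavity is very small compared with the altered ball, and its redshift, though finite, is not estimated. We do not know whether a perfect fluid, or any matter with nonnegative pressures, can drag an inertial frame perfectly.

## NOTES

1. E. Mach, *The Science of Mechanics* (Open Court, La Salle, 1960), Ch. II.
2. H. I. Hartman and C. Nissim-Sabat, "Mach's relativity of rotation in light of contemporary physics," arXiv preprint (July 2008).
3. H. Thirring, Phys. Z. **19**, 33 (1918).
4. H. Pfister and K. H. Braun, Class. Quantum Grav. **2**, 909 (1985).
5. D. R. Brill and J. M. Cohen, Phys. Rev. **143**, 1011 (1966). See also S. Braeck, arXiv:2303.04868.
6. R. O. Hansen and J. Winicour, J. Math. Phys. **16**, 804 (1975); M. J. Pareja, arXiv:gr-qc/0309073.
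7. X.-Y. Pan and Q.-h. Wang, "An exact no-rotation criterion for circular stationary spacetimes and phase locking of global monopoles," arXiv:2610.23088.
8. A. T. Le, "Relativistic elastic shells: material support and cavity geometry," arXiv:2605.25417. That paper also gives a staticity theorem of Lichnerowicz type without spatial symmetry. It assumes that the matter follows a globally timelike Killing field of an isolated system, which we do not.
9. G. S. Alberti, G. Bal and M. Di Cristo, "Critical points for elliptic equations with prescribed boundary conditions," arXiv:1611.06989. See also M. Briane, G. W. Milton and V. Nesi, Arch. Ration. Mech. Anal. **173**, 133 (2004).
10. A. Pliś, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. **11**, 95 (1963); K. Miller, Arch. Ration. Mech. Anal. **54**, 105 (1974).
11. T. H. Colding and A. Naber, Geom. Funct. Anal. **23**, 134 (2013). For the use of angular eigenvalues that vary with the radius, see "Polynomial growth and unbounded harmonic frequency in dimension five," arXiv:2612.50177.
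12. R. Geroch, J. Math. Phys. **12**, 918 (1971); R. Beig and B. G. Schmidt, "Time-independent gravitational fields," arXiv:gr-qc/0005047.
13. N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).
14. R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, J. Differential Geom. **51**, 359 (1999).
15. The argument goes back to Radó and Kneser. See G. Alessandrini, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **14**, 229 (1987).
16. A. Papapetrou, Ann. Phys. (Leipzig) **12**, 309 (1953); H. Stephani et al., *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), Ch. 20.
17. U. Heilig, Commun. Math. Phys. **166**, 457 (1995).
18. J. Nocedal and S. J. Wright, *Numerical Optimization*, 2nd ed. (Springer, 2006), Ch. 6. On choosing a conductivity to fit a given field, see M. Briane, G. W. Milton and A. Treibergs, arXiv:1301.1613.
19. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.
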